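# Scaling equations for multi-channel mode-coupling theories with a continuum of wave vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

The β-scaling equation of mode-coupling theory (MCT) with several decay channels has been derived by a formal expansion on a finite grid of wave vectors. A grid discards the long-wavelength diffusion modes, which are slower than any structural process. Here these modes are kept, and the overdamped equations for a liquid with $d$ unconfined directions are analyzed rigorously. We prove that Götze's scaling equation remains valid for $d\ge2$. For $d=1$, the geometry of a pore, it remains valid when the exponent parameter $\lambda$ exceeds $\lambda_*=\Gamma(3/4)^2/\sqrt\pi=0.847\ldots$. For $\lambda<\lambda_*$ it fails, and the transition belongs to a different universality class. The critical decay is then $t^{-1/4}$ irrespective of $\lambda$, the scaling equation acquires a source term, and the lifetime of the plateau diverges with exponent $2+1/(2b)$ instead of $1/(2a)+1/(2b)$. We also determine the range of wave vectors in which the factorization theorem holds. An explicit two-channel model realizes both classes.

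## I. Introduction

Mode-coupling theory describes structural arrest as a bifurcation in a closed set of equations for density correlators [1]. Near this bifurcation the correlators approach a plateau as $t^{-a}$ and leave it as $-t^b$. Both power laws are limits of one scaling function, and both exponents are fixed by one number $\lambda$ [2,3].

In molecular [4] and confined [5,6] liquids the current splits into several decay channels. Existence and complete monotonicity of the Brownian solutions were established for finitely many wave vectors by Lang, Schilling and Franosch [7], building on Refs. [8,9]. Jung, Voigtmann and Franosch [10] then obtained the usual β-scaling equation for these theories, with a modified expression for $\lambda$. Their derivation is a formal expansion, and it assumes a positive-definite frozen force kernel and discrete wave vectors. They point out that the last assumption is never strictly met, because density fluctuations of small wave number relax arbitrarily slowly.

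Such modes are the classical source of long-time tails [11]. Their interplay with structural relaxation has been studied within MCT for bulk colloids [12]. Closest to the present work, Schnyder et al. [13] showed that an infrared cutoff changes the exponents of the continuous localization transition, where the frozen kernel vanishes. MCT also has transitions in one dimension [14]. To our knowledge, it has not been determined whether the β-scaling law of the discontinuous transition survives the removal of the cutoff.

We answer this question for overdamped dynamics, with proofs of convergence. In Sec. II we reduce the equations to a scalar one and state the resulting scaling laws. Section III treats an explicit model and Sec. IV concludes. The proofs are given in the appendices.

## II. Asymptotic analysis and scaling equations

### A. Evolution equations

The wave vector ranges over $\Omega=\{q\in\mathbb R^d:|q|\le q_{\max}\}$, with $d=1$ for a pore, $d=2$ for a slit and $d=3$ for a molecular liquid. The other degrees of freedom are labelled by finitely many mode indices. We use the normalized matrix correlator $\Phi(q,t)=S^{-1/2}S(q,t)S^{-1/2}$ and the transform

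$$\tilde A(s)=\langle A\rangle_s=s\int_0^\infty e^{-st}A(t)\,dt. \tag{1}$$

This is the mean of $A(T)$ over an exponentially distributed time $T$. We write $\mathrm{Cov}_s$ for the associated covariance.

The Brownian equations of Ref. [7] read

$$\tilde\Phi=\big\{1+Q^\dagger[s\mathcal D^{-1}+\tilde{\mathcal M}]^{-1}Q\big\}^{-1}=1-Q^\dagger\big[QQ^\dagger+s\mathcal D^{-1}+\tilde{\mathcal M}\big]^{-1}Q. \tag{2}$$

Here $Q$ is the rectangular matrix of channel couplings $q^\alpha_\mu\delta_{\mu\nu}$, multiplied by $S^{-1/2}$. The second form follows from the Woodbury identity. The force kernel is $\mathcal M(t)=\mathcal F[\Phi(t),\Phi(t)]$, where $\mathcal F$ is a finite sum of terms

$$\frac12\int_{p,\,q-p\in\Omega}dp\;\mathcal Y(q,p)\big[A(p)\otimes B(q-p)+B(p)\otimes A(q-p)\big]\mathcal Y(q,p)^\dagger. \tag{3}$$

In particular $\mathcal F[A,B]\succeq0$ for $A,B\succeq0$. For bounded vertices,

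$$\|\mathcal F[A,B]\|_\infty\le C\|A\|_\infty\|B\|_1,\qquad \|\mathcal F[A,B]\|_1\le C\|A\|_1\|B\|_1. \tag{4}$$

The norms are those of $L^\infty(\Omega)$ and $L^1(\Omega)$, based on the trace norm. Positive constants $c,C$ may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

In a one-component liquid between smooth walls, the coupling and the vertex of the total current along $q$ both vanish linearly as $q\to0$. Dividing this component by $|q|$ moves the singularity into the friction. With a suitable basis of currents,

$$\mathcal D^{-1}=1-P+P/q^2,\qquad P=ee^\dagger,\quad |e|=1. \tag{5}$$

For example, the standard equation for a simple liquid has $P=1$ and $Q^2=D_0/S_q$. Equations (2), (3) and (5) define the class of theories studied here, subject to the following condition.

**(A1)** $Q$ and $\mathcal Y$ depend on a control parameter $\epsilon$, and they are bounded together with two $\epsilon$-derivatives. At $\epsilon=0$, $Q$ is continuous at $q=0$ and $e$ lies in the range of $Q(0)$.

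The last requirement says that $e$ is the current of a conserved density. Appendix A shows that there is exactly one completely monotone solution with $0\preceq\Phi\preceq1$, and that it is continuous in $\epsilon$.

### B. Glass form factors

From now on $Q$ and $\mathcal F$ refer to $\epsilon=0$ unless they carry the subscript $\epsilon$. Let $F_c(q)$ be the long-time limit of $\Phi(q,t)$ at $\epsilon=0$, and let $\mathcal M_c=\mathcal F[F_c,F_c]$.

**(A2)** $QQ^\dagger+\mathcal M_c\succeq c$ on $\Omega$.

This does not require $\mathcal M_c$ itself to be invertible. We set

$$\mathcal R=(QQ^\dagger+\mathcal M_c)^{-1},\qquad U=\mathcal RQ,\qquad \mathbf C[X]=2U^\dagger\mathcal F[F_c,X]U, \tag{6}$$

so that $F_c=1-Q^\dagger\mathcal RQ$. The stability operator $\mathbf C$ maps $L^1$ into $L^\infty$ and is Hilbert–Schmidt on $L^2$. Its square is therefore compact on $L^1$. Write $(A,B)=\int_\Omega\mathrm{tr}(AB)\,dq$.

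**(A3)** The number 1 is an algebraically simple eigenvalue of $\mathbf C$, with right eigenvector $H\succeq0$ and left eigenvector $\hat H\succeq c$. If $d=1$, then $\hat H$ and $\mathcal M_c$ are continuous at $q=0$.

With $\mathcal H=2\mathcal F[F_c,H]$ we normalize

$$(\hat H,H)=1,\qquad(\hat H,U^\dagger\mathcal H\mathcal R\mathcal HU)=1. \tag{7}$$

The exponent parameter and the separation parameter are

$$\lambda=(\hat H,U^\dagger\mathcal F[H,H]U),\qquad \sigma=-\epsilon\,\partial_\epsilon\big(\hat H,\,Q_\epsilon^\dagger[Q_\epsilon Q_\epsilon^\dagger+\mathcal F_\epsilon[F_c,F_c]]^{-1}Q_\epsilon\big)\Big|_{0}. \tag{8}$$

**(A4)** $0<\lambda<1$ and $d\sigma/d\epsilon\ne0$.

Conditions (A3) and (A4) describe a fold bifurcation crossed transversally.

The singular part of the friction cannot be expanded in $s$, but it can be resummed:

$$\mathcal R_s:=[\mathcal R^{-1}+sP/q^2]^{-1}=\mathcal R-\frac{s}{s+Dq^2}\,D\,\mathcal RP\mathcal R,\qquad D(q)=\frac1{e^\dagger\mathcal Re}. \tag{9}$$

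It contributes a diffusion mode $We^{-Dq^2t}$ to the correlator, with weight $W=DU^\dagger PU$. If $Q(0)v=e$, then $e^\dagger Uv=1/D+o(1)$ as $q\to0$. Hence $\mathrm{tr}\,W\ge c$ near $q=0$, and for small $s$

$$k(s):=\Big(\hat H,\frac{sW}{s+Dq^2}+sU^\dagger(1-P)U\Big)\asymp h(s):=\int_\Omega\frac{s\,dq}{s+q^2}. \tag{10}$$

The function $h$ is of order $s^{1/2}$, $s\ln(1/s)$ and $s$ for $d=1$, $d=2$ and $d\ge3$, respectively. For $d=1$,

$$k(s)\sim\kappa\sqrt{\pi s}=\langle\kappa t^{-1/2}\rangle_s,\qquad \kappa=\sqrt{\pi/D(0)}\;\mathrm{tr}\big[\hat H(0)W(0)\big]>0. \tag{11}$$

### C. Asymptotic expansion

We split off the critical direction by defining

$$X=\Phi-F_c,\qquad G=(\hat H,X),\qquad Z=X-HG,\qquad u=\tilde G. \tag{12}$$

The function $G$ is decreasing and convex, and $u$ is increasing. The small parameter of the expansion is $\eta(s)$, where $\eta^2=\langle G^2\rangle_s+|\sigma|+h(s)$.

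**Lemma 1.** There are $s_1,\sigma_1,u_1>0$ such that the following holds whenever $s\le s_1$, $|\sigma|\le\sigma_1$ and $u(s)\ge-u_1$:

$$\|\tilde Z(s)\|_1\le C\eta^2\le C'(u^2+|\sigma|), \tag{13}$$

and, for every $y\ge s$,

$$\big|u^2-\lambda\langle G^2\rangle_s-\sigma-k(s)\big|\le C\Big\{\eta^{5/2}+[u(3y)-u(s)]\,\eta^2+s/y\Big\}. \tag{14}$$

Moreover, as $s$, $\sigma$ and $u(s)$ tend to zero,

$$u^2=\lambda\langle G^2\rangle_s+\sigma+k(s)+o(\eta^2). \tag{15}$$

The proof is in Appendix B. Equation (13) is the factorization property in the mean over wave vectors. Equation (15) is Götze's equation with the additional source $k$.

### D. Critical dynamics

Let $\lambda_x=\Gamma(1-x)^2/\Gamma(1-2x)$. This function increases from 0 to 1 on $x\le0$ and decreases to 0 on $0\le x<1/2$. Define $a,b>0$ and the threshold by

$$\lambda_a=\lambda=\lambda_{-b},\qquad\lambda_*=\lambda_{1/4}=\Gamma(3/4)^2/\sqrt\pi. \tag{16}$$

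We distinguish two cases:

- **Case I:** $d\ge2$, or $d=1$ and $\lambda>\lambda_*$.
- **Case II:** $d=1$ and $\lambda<\lambda_*$, which means $a>1/4$.

Let $\mathcal K$ be the class of functions $g$ on $(0,\infty)$ for which $-g'$ is completely monotone and $\langle g^2\rangle_s<\infty$ for all $s>0$.

**Theorem.** Assume (A1)–(A4), and either Case I or Case II.

**(i) Critical law.** At $\sigma=0$, $\Phi(q,t)-F_c(q)=[H(q)+o(1)]G(t)$ as $t\to\infty$ for each $q\ne0$. For some $t_0>0$,

$$G(t)\sim(t_0/t)^a\quad\text{(I)},\qquad G(t)\sim\Big(\frac{\kappa}{\lambda_*-\lambda}\Big)^{1/2}t^{-1/4}\quad\text{(II)}. \tag{17}$$

**(ii) β-scaling.** Put $t_\sigma=t_0|\sigma|^{-1/(2a)}$ in Case I and $t_\sigma=(\kappa/\sigma)^2$ in Case II. As $\sigma\to0^\pm$, the function $|\sigma|^{-1/2}G(\hat tt_\sigma)$ converges to $g_\pm(\hat t)$, locally uniformly in $\hat t>0$. The limit is the unique solution in $\mathcal K$ of

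$$\frac{d}{d\hat t}(g*g)=\lambda g^2\pm1,\qquad \tilde g(\hat s)=\Gamma(1-a)\hat s^a+O(\hat s^{-a})\ \ (\hat s\to\infty)\qquad\text{(I)}, \tag{18}$$

$$\frac{d}{d\hat t}(g*g)=\lambda g^2\pm1+\hat t^{-1/2},\qquad g(\hat t)\sim(\lambda_*-\lambda)^{-1/2}\,\hat t^{-1/4}\ \ (\hat t\to0)\qquad\text{(II)}. \tag{19}$$

**(iii) Wave-vector dependence.** For $t=\hat tt_\sigma$, uniformly in $q\in\Omega\setminus\{0\}$ and locally uniformly in $\hat t>0$,

$$\Phi(q,t)=F_c(q)+W(q)e^{-D(q)q^2t}+\sqrt{|\sigma|}\Big[H(q)g_\pm(\hat t)+O\Big(\frac1{1+q^2t_\sigma}\Big)+o(1)\Big]. \tag{20}$$

**(iv) Long times.** Necessarily $\lambda\ge1/2$. As $\hat t\to\infty$, $g_+\to(1-\lambda)^{-1/2}$ and $g_-\sim-B\hat t^{\,b}$ with $B>0$. For each sufficiently small fixed $u_*>0$ and $\sigma\to0^-$, the time $\tau_\sigma$ at which $G$ reaches $-u_*$ obeys

$$\tau_\sigma\asymp|\sigma|^{-\gamma},\qquad\gamma=\frac1{2a}+\frac1{2b}\quad\text{(I)},\qquad\gamma=2+\frac1{2b}\quad\text{(II)}. \tag{21}$$

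The proof is in Appendices C and D.

### E. Discussion

The threshold has a simple origin. At time $t$, the modes with $Dq^2t\lesssim1$ are still a finite distance above the plateau, and they fill a volume of order $t^{-d/2}$. They enter the force kernel linearly, so they compete with $G^2\sim t^{-2a}$. Since $2a<1$, they can dominate only for $d=1$.

Equation (19) resembles the scaling equation with a hopping term [15]. Its source, however, is generated by the ideal equations themselves, and it leaves the transition sharp. In Case II no matching time $t_0$ is needed, because the scales in (17) and (19) follow from static quantities and the bare friction.

The condition $\lambda<\lambda_*$ covers typical values. For $\lambda=0.735$, the bulk hard-sphere value [3], the usual exponents are $a=0.312$ and $\gamma=2.46$. A pore with the same $\lambda$ has the exponents $1/4$ and $2.86$.

Equation (20) quantifies the shrinking of the hydrodynamic regime anticipated in Ref. [10]. Factorization holds for $q^2t_\sigma\gg\ln(1/|\sigma|)$. It fails for $q^2t_\sigma\ll\ln(1/|\sigma|)$, where the diffusion term exceeds $\sqrt{|\sigma|}$.

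Finally, (7) and (8) reproduce the parameter $\tilde\lambda/(1-\Delta)$ of Ref. [10]. Comparing the second-order terms of the two forms of (2) gives

$$1-\Delta=\frac{(\hat H,U^\dagger\mathcal H\mathcal R\mathcal HU)}{(\hat H,H(1-F_c)^{-1}H)}.$$

Now $H=Q^\dagger\mathcal R\mathcal HU$ and $\mathcal R\succeq\mathcal RQ(Q^\dagger\mathcal RQ)^{-1}Q^\dagger\mathcal R$, so $\Delta\le0$. The rescaling by $\sqrt{1-\Delta}$ used in Ref. [10] is therefore always admissible.

## III. Solvable model with two decay channels

Take one mode, two channels and $q_{\max}=1$. Let $e=(1,0)^T$, $Q=(\cos|q|,\sin|q|)^T$ and $\mathcal M=m\,\mathbb 1$, with

$$m(q,t)=\frac{4(1+\epsilon)}{v(q)}\int_{p,\,q-p\in\Omega}\Phi(p,t)\Phi(q-p,t)\,dp. \tag{22}$$

Here $v(q)$ is the volume of the integration domain.

The static equation is $F=m/(1+m)$. At $\epsilon=0$ it has the solution $F=1/2$. The supremum $\bar F$ of any solution obeys $\bar F\le4\bar F^2/(1+4\bar F^2)$, so $\bar F\le1/2$. By the maximum property (Appendix A), $F_c=1/2$.

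It follows that $\mathcal M_c=\mathbb 1$ and $U=Q/2$, and that $\mathbf C$ averages its argument over the integration domain. This Markov operator has a stationary density proportional to $v$. The kernel of its square is positive almost everywhere, so the eigenvalue 1 is simple. Thus (A1)–(A4) hold, with

$$H=\tfrac12,\qquad\lambda=\tfrac12,\qquad\sigma=\epsilon/2.$$

For $d\ge2$ the theorem gives the usual exponents $a=0.395$, $b=1$ and $\gamma=1.765$.

For $d=1$ one has $\hat H=\frac23(2-|q|)$, $D(0)=2$ and $W(0)=1/2$, hence $\kappa=\sqrt{2\pi}/3$. The critical law and the time scales are then

$$\Phi(q,t)-\tfrac12\sim\frac12\Big(\frac{\sqrt{2\pi}}{3(\lambda_*-\frac12)}\Big)^{1/2}t^{-1/4},\qquad t_\sigma=\frac{8\pi}{9\epsilon^2},\qquad\tau_\sigma\asymp|\epsilon|^{-5/2}. \tag{23}$$

The glass form factor, the critical amplitude and $\lambda$ are the same in every dimension, yet the dynamical exponents differ. The model is therefore a counterexample to the validity of Götze's equation for an arbitrary continuum of wave vectors.

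## IV. Summary and conclusion

We have proved the β-scaling law for overdamped multi-channel MCT without discretizing the wave vectors. In slits and in the bulk, the scaling equation of Ref. [10] is recovered. In pores with $\lambda<\lambda_*$ it is replaced by Eq. (19), and the exponents $a$ and $\gamma$ change.

The result has several limits. Inertia is excluded, and the ultraviolet cutoff and the truncation of the mode indices are retained. The borderline $d=1$, $\lambda=\lambda_*$ is not treated. Equation (21) concerns the time for leaving the plateau and does not include a proof of α-scaling. As in other asymptotic analyses, the bifurcation conditions are hypotheses. We have verified them for the model of Sec. III, but not for the microscopic vertices of a particular pore.

## Appendix A: Construction of the solution

We adapt the iteration of Refs. [7,9]. Consider the functions $A(q,t)=\int e^{-\nu t}\mu_A(q,d\nu)$ with $\mu_A\succeq0$ of total mass $\preceq1$. Their transforms are exactly the matrix functions that are analytic off $(-\infty,0]$, have nonnegative imaginary part in the upper half plane, and lie between 0 and 1 for $s>0$ (Ref. [16], Theorem 6.2). This class is closed under pointwise limits.

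For $\Phi$ in the class, $\mathcal M$ is completely monotone, and the right-hand side of (2) again has these three properties. Furthermore,

$$\langle\mathcal F[A,B]\rangle_s=\int\frac{s}{s+\nu}\,\mathcal F[\mu_A(d\nu),\tilde B(s+\nu)]. \tag{A1}$$

Apply this with $A=\Phi+\Phi'$ and $B=\Phi-\Phi'$. It shows that the map defined by (2) preserves the pointwise matrix order of transforms.

The inverse matrix in (2) is $O(1/s)$. The map is therefore Lipschitz with constant $C/s_*^2$ in the metric $\sup_{q,\,s\ge s_*}\|\tilde\Phi-\tilde\Phi'\|$, and it is a contraction for large $s_*$. This gives existence, uniqueness and continuity in $\epsilon$ for $s\ge s_*$. Vitali's theorem extends the continuity to all $s>0$, and hence to all $t>0$, pointwise in $q$ and in $L^1$.

Finally, the iterates starting from $\Phi=1$ stay above every static solution. Thus $F_c$ is the maximal static solution.

## Appendix B: Expansion to second order

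This appendix proves Lemma 1.

**Preliminaries.** The function $X(t)$ decreases in the matrix order, and $\hat H\succeq c$. Therefore

$$\|X(t)-X(t')\|_1\le C|G(t)-G(t')|. \tag{B1}$$

In the same way, differences and derivatives of $\tilde X$ are bounded by those of $u$. Write $G=\mathrm{const}+\int e^{-\nu t}\mu(d\nu)$. The positive measure $\mu$ has bounded mass and dominates the spectral measure of $X$ in $L^1$.

Let $V=\mathrm{Cov}_s(G,G)$, and let $T,T'$ be independent exponential times of rate $s$. Then

$$V\le C\,\mathbb E|G(T)-G(T')|=2C[u(2s)-u(s)],\qquad su'(s)=-\mathrm{Cov}_s(G,st)\le\sqrt V. \tag{B2}$$

At $\sigma=0$, $\|\tilde X(2s_1)\|_1\to0$ as $s_1\to0$. By continuity in $\sigma$ and monotonicity in $s$, the quantity $\zeta=\|\tilde X(s)\|_1+\eta(s)$ can thus be made uniformly small in the region of the lemma.

**Expansion.** Define

$$\mathcal V=\langle\mathcal F[X,X]\rangle_s-\mathcal F[\tilde X,\tilde X]=\tfrac12\mathbb E\,\mathcal F[X(T)-X(T'),X(T)-X(T')].$$

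By (4) and (B1), $\mathcal V\succeq0$, $\|\mathcal V\|_1\le CV$ and $\|\mathcal V\|_\infty\le C\sqrt V$. The matrix inverted in the second form of (2) is $\mathcal R_s^{-1}+\mathcal A$, where

$$\mathcal A=2\mathcal F[F_c,\tilde X]+\mathcal F[\tilde X,\tilde X]+\mathcal V+s(1-P)+\epsilon\,\partial_\epsilon\big(Q_\epsilon Q_\epsilon^\dagger+\mathcal F_\epsilon[F_c,F_c]\big)\big|_0+O(\zeta^3).$$

In particular $\|\mathcal A\|_\infty\le C\zeta$. Expand the inverse to second order in $\mathcal A$. In the terms containing $\mathcal A$, replace $\mathcal R_s$ by $\mathcal R$, using $\|\mathcal R_s-\mathcal R\|_1\le Ch$. Up to $O(\zeta^3)$ in $L^1$, this gives

$$(1-\mathbf C)\tilde Z=\frac{sW}{s+Dq^2}+\sigma J+U^\dagger\big\{s(1-P)+\mathcal F[\tilde X,\tilde X]+\mathcal V-\mathcal A\mathcal R\mathcal A\big\}U. \tag{B3}$$

Here $J$ is bounded, and $(\hat H,J)=1$ by (8).

By (A3) and the Fredholm alternative, $1-\mathbf C$ has a bounded inverse on the functions annihilated by $\hat H$. Hence $\|\tilde Z\|_1\le C\zeta^2$. Since $\tilde X=Hu+\tilde Z$ and $\zeta$ is small, we obtain $\zeta\le C\eta$ and the first bound in (13).

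Consequently $\mathcal A=\mathcal Hu+O(\eta^2)$ in $L^1$. Pairing (B3) with $\hat H$ and using (7) yields

$$(1-\lambda)u^2=(\hat H,U^\dagger\mathcal VU)+\sigma+k(s)+O(\eta^3). \tag{B4}$$

**The covariance term.** Insert $X=HG+Z$ in the two arguments of $\mathcal V$ in turn. The result is $\lambda V$ plus a covariance of $X$ with $Z$ and a covariance of $HG$ with $Z$. Equations (A1) and (4) then give

$$\big|(\hat H,U^\dagger\mathcal VU)-\lambda V\big|\le C\int\mu(d\nu)\frac{s}{s+\nu}\|\tilde Z(s+\nu)-\tilde Z(s)\|_1. \tag{B5}$$

For $s'\ge s$ we have

$$\|\tilde Z(s')\|_1\le C\eta(s')^2\le C(s'/s)\,\eta(s)^2.$$

The first inequality is trivial beyond $s_1$. The second holds because $\eta^2/s$ decreases. We split the integral in (B5) into three parts.

*The range $\nu\le s$.* On $[s,2s]$ we have $\|\tilde Z\|_1\le C\eta^2$. By (B2), also $\|\tilde Z''\|_1\le C|u''|\le C\eta/s^2$. Taylor's formula with step $s\sqrt\eta/2$ gives $\|\tilde Z'\|_1\le C\eta^{3/2}/s$. Since $\int_{\nu\le s}(\nu/s)\,\mu(d\nu)\le4su'\le4\eta$, this part is $O(\eta^{5/2})$.

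*The range $s<\nu\le y$.* The integrand is $O(\eta^2)$, and $\mu(s,y]\le4[u(3y)-u(s)]$.

*The range $\nu>y$.* The integrand is $O(s/y)$.

These bounds and $\langle G^2\rangle_s=u^2+V$ prove (14).

**The limit.** We claim that $s=o(\eta^2)$ as $s,\sigma\to0$. For $d\le2$ this follows from $s=o(h)$.

For $d\ge3$, suppose that $\int G^2dt<\infty$ at $\sigma=0$. Then $\eta^2=O(s)$, and the Cauchy–Schwarz inequality gives $u^2=o(s)$. But (B4) gives $u^2\ge cs$, a contradiction. The integral therefore diverges, and the claim follows from Fatou's lemma.

Taking $y$ small and fixed in (14) now proves (15). Together with $k\ge ch$, this gives the second bound in (13), after shrinking the region if necessary. ∎

## Appendix C: Comparison with power laws

The method is the touching-point argument familiar from nonlocal equations, applied to the transforms. In this appendix $G$ is any member of $\mathcal K$, with $u=\tilde G$ and $V=\mathrm{Cov}_s(G,G)$. We put

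$$\rho(s)=1-\lambda\langle G^2\rangle_s/u(s)^2.$$

If $-G'=\int e^{-\nu t}\pi(d\nu)$, Fubini's theorem gives

$$\mathrm{Cov}_s(G,B)=\int\pi(d\nu)\,\frac{s}{s+\nu}\,\frac{\tilde B(s+\nu)-\tilde B(s)}{\nu}. \tag{C1}$$

At $\nu=0$ the quotient is read as a derivative.

For $x<1/2$, $x\ne0$, let $A_x=\mathrm{sgn}(x)\,t^{-x}/\Gamma(1-x)$. Its transform $\mathrm{sgn}(x)s^x$ is increasing, and $\langle A_x^2\rangle_s=s^{2x}/\lambda_x$. Put $f=u/s^x$, and suppose that $f(s)$ has the sign of $x$.

**First inequality.** For $x>-1$, the measure $\pi$ of $A_x$ is a positive multiple of $\nu^xd\nu$. Applying (C1) to $A_x$ gives

$$\lambda_x\langle GA_x\rangle_s=s^{2x}(|f|+\mathcal Lf),\qquad \mathcal Lf(s)=c_x\int_1^\infty[z(z-1)]^{x-1}[f(sz)-f(s)]\,dz, \tag{C2}$$

with $c_x>0$. For $x=-1$ the same identity holds with $\mathcal Lf=sf'/2$. The Cauchy–Schwarz inequality yields

$$|f|+\mathcal Lf\le|f|\sqrt{(1-\rho)\lambda_x/\lambda}. \tag{C3}$$

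**Second inequality.** Suppose that $f$ attains its maximum over $[s,s_2]$ at $s\le s_2/2$. Then, for any $x<1/2$, $x\neq 0$,

$$\langle G^2\rangle_s\le|f(s)|\,\langle GA_x\rangle_s+3(s/s_2)V(s_2). \tag{C4}$$

To see this, apply (C1) with $B=G-|f(s)|A_x$. We have $\tilde B(s)=0$ and $\tilde B\le0$ on $[s,s_2]$. For $s+\nu>s_2$ we have

$$\tilde B(s+\nu)\le u(s_2+\nu)-u(s_2),\qquad \frac{s}{s+\nu}\le\frac{3s}{s_2+\nu}.$$

The remaining integral is therefore at most $3(s/s_2)V(s_2)$, by (C1) at $s_2$.

If the maximum is over $[s,\infty)$, the last term in (C4) is absent, and Cauchy–Schwarz gives

$$\langle G^2\rangle_s\le u^2/\lambda_x. \tag{C5}$$

**Lemma 2.** Let $\lambda_x=\lambda$ with $-1\le x<1/2$. Suppose that $f$ has the sign of $x$ on $[s,s_2]$ and that $|\rho(s_2)|\le1$. Let $m(s)$ and $M(s)$ be the minimum and maximum of $f$ on $[s,s_2]$, and set

$$\omega(s)=|\rho(s)|+(s/s_2)^{1-2x}+(s/s_2)\,u(s_2)^2/u(s)^2.$$

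(a) If $s\le s_2/8$ and $\bar\omega=\max_{[s,2s]}\omega$ is small enough, then

$$\Big|\ln\frac{m(s)}{m(2s)}\Big|+\Big|\ln\frac{M(s)}{M(2s)}\Big|\le C\bar\omega.$$

The constants depend only on $x$.

(b) If the hypotheses hold for all small $s$, and $\omega=O(s^\theta)$ for some $\theta>0$, then $f$ has a finite nonzero limit as $s\to0$.

*Proof.* First let $x>-1$. For $z\ge1$,

$$|u(s_2z)|\le z^{1/2}\langle G^2\rangle_{s_2}^{1/2}\le Cz^{1/2}|u(s_2)|.$$

The part $z>s_2/s$ of $\mathcal Lf(s)$ is therefore at most $C(s/s_2)^{1-2x}(|f(s)|+|f(s_2)|)\le C\omega|f(s)|$ in absolute value.

If $m(s)<m(2s)$, the minimum is attained at some $s'\in[s,2s)$. The range $2\le z\le4$ then gives

$$\mathcal Lf(s')\ge c[m(2s)-m(s)]-C\bar\omega|m(s)|.$$

On the other hand, (C3) gives $\mathcal Lf\le|\rho||f|$. This proves the bound for $m$.

Likewise, at a new maximum $s'\in[s,2s)$,

$$\mathcal Lf(s')\le-c[M(s)-M(2s)]+C\bar\omega|M(s)|,$$

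whereas (C2) and (C4) give $\mathcal Lf\ge-C\omega|f|$. This proves (a).

Under the hypotheses of (b), summing (a) over dyadic intervals bounds $|f|$ above and below. By (B2), $sf'$ is bounded as well. Choose $s_j\to0$ with $f(s_j)\to\underline f=\liminf f$. A subsequence of $f(s_jz)$ converges locally uniformly on $z\ge1$ to a function $\phi\ge\phi(1)=\underline f$. By (C3) and dominated convergence, $\mathcal L\phi(1)\le0$, so $\phi$ is constant.

Now apply (a) with $s_2=Ns_j$ and sum over $s\le s_j$. Letting $j\to\infty$ gives $\limsup f\le\underline f+CN^{2x-1}$ for every large $N$. This proves (b).

For $x=-1$, the same inequalities give $|sf'|\le C\omega|f|$ at running minima and maxima, and (a) follows by integration. In (b), the limit of $f=su$ exists because $G$ is convex, and it is nonzero by (a). ∎

## Appendix D: Proof of the theorem

We write $g_\sigma(\hat t)=|\sigma|^{-1/2}G(\hat tt_\sigma)$. Let $x_0=a$ in Case I and $x_0=1/4$ in Case II. The letter $\theta$ denotes small positive exponents, and $L$ is a large constant.

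### 1. Short rescaled times in Case I

Choose $0<x_-<a<x_+$ with $2x_+<\min(1,d/2)$. Then $k(s)=O(s^{2x_++\theta})$.

**The critical point.** Let $\sigma=0$, so that $u>0$. By (13) and (15), $\rho=k/u^2+o(1)$.

Fix a small $s_2$ and a large $N$. Suppose that $f=u/s^{x_+}$ attains its minimum over $[s,s_2]$ at $s\le s_2/N$. Since $f>0$, we have $\mathcal Lf\ge-CN^{2x_+-1}f$. This contradicts (C3), because $\lambda_{x_+}<\lambda$ and $\rho\ge o(1)$. Hence $u\ge cs^{x_+}$, and therefore $\rho\to0$.

Since $\lambda_{x_-}>\lambda$, (C5) now prevents $u/s^{x_-}$ from attaining its maximum over $[s,\infty)$ at a small $s$. Hence $u\le Cs^{x_-}$.

Insert these bounds in (14), with $y=s^{\theta_0}$ and $0<\theta_0<1-2x_+$. This gives $\rho=O(s^\theta)$. Lemma 2(b) with $x=a$ shows that $u/s^a$ tends to a positive limit, which we write as $c_0=\Gamma(1-a)t_0^a$. Karamata's theorem for monotone functions (Ref. [17], Sec. XIII.5) gives (17).

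**Near the critical point.** Let $f=u/s^a$ and fix $\delta>0$. Choose $N$ large and $s_2$ small. For small $\sigma$, continuity gives $|f/c_0-1|\le\delta$ on $[s_2/N,s_2]$ and $f\le C$ on $[s_2,\infty)$.

Decrease $s$, keeping $s\ge L/t_\sigma$. As long as $f$ stays in $[c_0/2,2c_0]$, (14) gives $|\rho|\le C(|\sigma|s^{-2a}+s^\theta)$. Summing Lemma 2(a) yields

$$|f/c_0-1|\le C\big[\delta+(st_\sigma)^{-2a}\big].$$

For small $\delta$ and large $L$, this prevents $f$ from leaving the interval. Since $\delta$ is arbitrary,

$$\limsup_{\sigma\to0}\big|\tilde g_\sigma(\hat s)-\Gamma(1-a)\hat s^a\big|\le C\hat s^{-a}\qquad(\hat s\ge L). \tag{D1}$$

### 2. Short rescaled times in Case II

Let $L/t_\sigma\le s\le s_2$, with $s_2$ small. For $\sigma=0$, read $1/t_\sigma=0$. By (11), $|\sigma|\le k/4$ in this range.

Wherever $u\ge0$, (15) gives $u^2\ge ck$. Since $u(s_2)>0$, the function $u$ is positive throughout the range.

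Consider the maximum of $u/s^{1/4}$ over $[s,\infty)$. If it is attained at a point below $s_2$, then (C5) and (15) give

$$[1-\lambda/\lambda_*-o(1)]\,u^2\le Ck$$

at that point. Otherwise the maximum is bounded because $u$ is. Thus, uniformly in small $\sigma$,

$$cs^{1/4}\le u(s)\le Cs^{1/4}\qquad(L/t_\sigma\le s\le s_2). \tag{D2}$$

In both cases we have also obtained $u(s)\le Cs^{x_0}$ for all $s\ge L/t_\sigma$.

### 3. Convergence and uniqueness

**Compactness.** By (13), (D1) and (D2), $\langle g_\sigma^2\rangle_{\hat s}\le C\hat s^{2x_0}$ for $\hat s\ge L$ and small $\sigma$. Monotonicity and convexity then give $|g_\sigma|\le C(\hat t^{-1/2}+\hat t)$. Every sequence $\sigma\to0^\pm$ therefore has a subsequence that converges locally uniformly to some $g\in\mathcal K$.

No weight is lost at the origin, because

$$\limsup_{\sigma\to0}\int_0^rg_\sigma^2\,d\hat t\le Cr\limsup_{\sigma\to0}\langle g_\sigma^2\rangle_{1/r}\le Cr^{1-2x_0}.$$

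Hence $\tilde g_\sigma$ and $\langle g_\sigma^2\rangle_{\hat s}$ converge for every $\hat s>0$. Dividing (15) by $|\sigma|$ gives

$$\tilde g^2=\lambda\langle g^2\rangle_{\hat s}+\varphi(\hat s),\qquad\varphi=\pm1\ \ \text{(I)},\qquad\varphi=\pm1+\sqrt{\pi\hat s}\ \ \text{(II)}. \tag{D3}$$

These are the transforms of (18) and (19).

**Uniqueness.** Let $g_1,g_2\in\mathcal K$ solve (D3) with the same $\varphi\ge-1$. Suppose that $\tilde g_i\to\infty$ and $\tilde g_1-\tilde g_2=o(s^x)$ as $s\to\infty$, for some $0<x<a$. In Case I this follows from (D1). In Case II it follows from (D2), with any $x\in(1/4,a)$.

Assume that $(\tilde g_1-\tilde g_2)/s^x$ has a positive maximum $K$ on $[L',\infty)$, attained at $s$. Equation (C1) with $B=g_1-g_2-KA_x$ gives $\langle g_iB\rangle_s\le0$. Subtracting the two equations (D3) and using Cauchy–Schwarz, we find

$$(\tilde g_1+\tilde g_2)Ks^x\le\lambda K\langle(g_1+g_2)A_x\rangle_s\le Ks^x\sqrt{\lambda/\lambda_x}\,\sum_i(\tilde g_i^2+1)^{1/2}.$$

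Since $\lambda<\lambda_x$, this is impossible for large $L'$. By symmetry the two transforms agree for large $s$, so $g_1=g_2$. The whole family $g_\sigma$ therefore converges.

**The amplitude in Case II.** At $\sigma=0$, apply the same two arguments to $\tau^{1/4}G(\tau t)$ as $\tau\to\infty$. The source becomes $\varphi=\kappa\sqrt{\pi s}$. The function $Kt^{-1/4}$ solves (D3) with this source when $K^2(\lambda_*-\lambda)=\kappa$. By uniqueness it is the limit, which proves (17).

Applying the same reasoning to $\tau^{1/4}g_\pm(\tau\hat t)$ as $\tau\to0$ gives the short-time law in (19). This completes (ii).

### 4. Dependence on the wave vector

Put $\delta=\sqrt{|\sigma|}$ and $z_\sigma(\hat t)=Z(\hat tt_\sigma)/\delta$. By (13), $\tilde z_\sigma(\hat s)\to0$ in $L^1$ for each $\hat s>0$. By (B1), the functions $z_\sigma$ are locally equicontinuous and obey $\|z_\sigma\|_1\le C(1+|g_\sigma|)$.

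Take any family of unit linear functionals $\ell_\sigma$ on $L^1$. Every limit point of $\ell_\sigma(z_\sigma)$ has zero transform and therefore vanishes. Hence $\|z_\sigma\|_1\to0$ pointwise, and $\langle\|z_\sigma\|_1\rangle_{\hat s}\to0$.

By (4), $\|\mathcal F[X,X]\|_\infty\le C(G^2+\|Z\|_1)$. For $s=\hat s/t_\sigma$ we conclude that

$$\|\tilde{\mathcal M}(s)-\mathcal M_c-\delta\,\mathcal H\tilde g_\pm(\hat s)\|_\infty=o(\delta). \tag{D4}$$

Next let $s$ be complex with $|\arg s|<3\pi/4$. Then $|s+\nu|\ge c(|s|+\nu)$, and the spectral representation of $\mathcal M$ gives

$$\|\tilde{\mathcal M}(s)-\tilde{\mathcal M}(1/t_\sigma)\|_\infty\le C(|\hat s|+|\hat s|^{-1})\,\|\tilde{\mathcal M}(2/t_\sigma)-\tilde{\mathcal M}(1/t_\sigma)\|_\infty\le C\delta(|\hat s|+|\hat s|^{-1}).$$

The same bound holds for $u$. Vitali's theorem extends (D4) to this sector.

The numbers $1$, $s$ and $s/(s+\nu)$ all have arguments between $0$ and $\arg s$. For $|\hat s|\ge1$, multiply the matrix inverted in (2) by $e^{-i\arg(s)/2}$. Its Hermitian part is then at least $c[Q_\epsilon Q_\epsilon^\dagger+\tilde{\mathcal M}(1/t_\sigma)]\succeq c'$, so its inverse is uniformly bounded.

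The resolvent identity now shows that

$$\delta^{-1}\Big[\tilde\Phi-F_c-\frac{sW}{s+Dq^2}\Big]=\tilde g_\pm(\hat s)\,Q^\dagger\mathcal R_s\mathcal H\mathcal R_sQ+o(1)$$

uniformly in $q$, and that the left-hand side is $O(|\hat s|)$. By (9),

$$Q^\dagger\mathcal R_s\mathcal H\mathcal R_sQ=H+O\big(|\hat s|/(1+q^2t_\sigma)\big).$$

Invert the transform along the contour made of the arc $|\hat s|=1$ and the rays $\arg\hat s=\pm2\pi/3$. Dominated convergence gives (20).

At $\sigma=0$ the same argument applies with $t_\sigma$ replaced by $\tau\to\infty$ and $\delta$ by $G(\tau)$. This completes (i) and (iii).

### 5. Long rescaled times

For $g_+$, (D3) gives $(1-\lambda)\tilde g_+^2\ge1$, so $\tilde g_+$ stays positive. Hence $g_+$ has a nonnegative limit, which must be $(1-\lambda)^{-1/2}$. For $g_-$, a finite limit would satisfy $(1-\lambda)g_-(\infty)^2=-1$. Therefore $g_-\to-\infty$.

Apply Appendix C to $g_-$, for which $\rho=\varphi/\tilde g_-^2\to0$ as $s\to0$. Let $0<b'<b$ and $x=-b'$, and take $s_2$ small. Suppose that $f=\tilde g_-s^{b'}$ attains its maximum over $[s,s_2]$ at $s\le s_2/N$. Then (C4) and Cauchy–Schwarz give

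$$\frac{1-\rho}{\lambda}\le\Big(\frac{1-\rho}{\lambda\lambda_x}\Big)^{1/2}+\frac CN.$$

This is false for large $N$, because $\lambda_x>\lambda$. Hence $|\tilde g_-|\ge cs^{-b'}$.

Convexity gives $|\tilde g_-|=O(1/s)$. Therefore $b\le1$, which means $\lambda\ge1/2$. Moreover $\rho=O(s^{2b'})$. Lemma 2(b) with $x=-b$ and Karamata's theorem now give $g_-\sim-B\hat t^{\,b}$.

It remains to prove (21). Let $\sigma<0$, $t'_\sigma=t_\sigma|\sigma|^{-1/(2b)}$ and $f=us^b$. Put $s_2=\delta/t_\sigma$, with $\delta$ small, and let $N$ be large. For small $|\sigma|$, part (ii) shows that $f$ is close to $-B\Gamma(1+b)(t'_\sigma)^{-b}$ on $[s_2/N,s_2]$.

Decrease $s$ as long as $f$ stays within a factor of 2 of this value and $u\ge-u_2$, where $u_2$ is a small constant. In this range $k(s)\le C|\sigma|$. Use (14) with $y=|\sigma|^{\theta_0}$ and $0<\theta_0<1/(2x_0)-1$, together with $u(3y)\le Cy^{x_0}$. This gives

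$$|\rho|\le C\big(|\sigma|/u^2+|u|^{1/2}+|\sigma|^\theta\big).$$

Here $|u|\asymp(st'_\sigma)^{-b}$, and there are $O(\ln(1/|\sigma|))$ dyadic intervals. The sum of the errors in Lemma 2(a) is therefore at most

$$C\big(\delta^{2b}+u_2^{1/2}+1/N\big)+o(1).$$

This is small, so $f$ stays in the stated range until $u=-u_2$. Each fixed value in $[-u_2,0)$ is thus attained by $u$ at $s\asymp1/t'_\sigma$.

Let $u_*\le u_2$. Jensen's inequality gives $G(1/s)\le u(s)$, so $\tau_\sigma\le Ct'_\sigma$. Conversely,

$$u(s)\le-u_*e^{-s\tau_\sigma}+G(0)(1-e^{-s\tau_\sigma})\le-u_*/2\qquad\text{for }s\le c/\tau_\sigma,$$

so $\tau_\sigma\ge ct'_\sigma$. This proves (21) and completes the proof of the theorem. ∎
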